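\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\var}{Var}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
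\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of regularization by noise for equations driven by
Gaussian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catellier and Duboscq proved that an elliptic rough differential equation,
driven by a Gaussian process with index of non-determinism $\alpha$, is
path-by-path well posed and has a locally Lipschitz flow when the drift is
bounded and H\"older continuous of order
$\kappa>\max(0,\frac32-\frac1\alpha)$. We give a short proof of this theorem in
its full generality, which includes fractional Brownian motion with
$\frac14<H\le\frac12$. The Malliavin calculus of the original argument is
replaced by an integration by parts in $\RR^d$, along one monotone perturbation
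of the noise. Only textbook facts about rough paths are needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the rough differential equation
\begin{equation}\label{eq:rde}
\dd x_t=b(x_t)\dd t+\sigma(x_t)\dd\bw_t
\end{equation}
in $\RR^d$, where $\sigma$ is smooth and elliptic and $b$ is only H\"older
continuous. Uniqueness can fail when $\bw=0$. It is restored when $\bw$ is a
typical sample of a suitable Gaussian rough path. This is the main theorem of
Catellier and Duboscq \cite{CD}, and our purpose is to prove it in a few pages.

For additive Brownian noise and bounded drift, strong uniqueness goes back to
Veretennikov \cite{Ver}. Davie \cite{Dav07} showed that uniqueness even holds
path by path: for almost every sample of the noise, and among all solutions,
adapted or not. Catellier and Gubinelli \cite{CG} treated additive fractional
noise. Their method, developed further in \cite{GG}, has two steps. Probability
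shows that the averaged field $\int_s^t b(x+w_r)\dd r$ is smoother than $b$, and
Young integration turns this gain into uniqueness.

Multiplicative Brownian noise was studied by Davie \cite{Dav11} and recently by
Hao and L\^e \cite{HL}, with tools that rely on the Markov property. For
fractional noise, Athreya, Bhar and Shekhar \cite{ABS} reduce the problem to the
additive one, under a structural condition on $\sigma$. Dareiotis and
Gerencs\'er \cite{DG} remove that condition by stochastic sewing. They obtain
path-by-path uniqueness for every positive H\"older exponent of the drift when
$H\in(\frac13,\frac12]$. With L\^e and Ling \cite{DGLL}, they prove strong
well-posedness for distributional drifts by a partial Malliavin calculus. These
two papers allow rougher drifts than \cite{CD}, but they concern fractional
Brownian motion with $H>\frac13$. For general Gaussian drivers, and for
$H\le\frac13$, we know of no proof other than the original one.

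That proof conjugates \eqref{eq:rde} by the driftless flow, as in \cite{RS}, and
bounds the resulting averaged field by a martingale argument. Its main input is
a conditional integration by parts on Wiener space. This in turn needs moments
of the Jacobian \cite{CLL}, Malliavin derivatives of all orders \cite{Ina}, and
negative moments of the Malliavin matrix, obtained from the interpolation
inequality of \cite{CHLT}. We keep the conjugation and the idea of a martingale
argument. None of the other ingredients is used.

\subsection{Difficulties and plan of the paper}

The proof has three parts.

Section~\ref{sec:rde} is deterministic. Each Littlewood--Paley block of $b$, of
frequency $\lambda$, has its own averaged field. We show that one bound on that
field is enough: it should be of size $\lambda^{-2-\eps}$ on time intervals of
length at most $\lambda^{-1}$. Derivatives are then controlled by interpolation.
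The difference of two solutions is handled through a linear Young equation, a
familiar device in this subject (see for instance \cite{GG,DGLL}).

Section~\ref{sec:mart} derives this bound when the integrand of the averaged
field is nearly a martingale increment over a time step $\delta$ that depends
on $\lambda$. Such frequency-dependent steps are used in \cite{CG,CD}, the delay
in the conditioning is as in \cite{Ger}, and dyadic union bounds are already
present in \cite{Dav07}. We work on an event where the rough path is bounded, so
no moments of the flow are needed.

Section~\ref{sec:gauss} contains the main simplification. We must show that the
driftless solution at time $t$ has a smooth law given the past at time $s$.
Freezing $\sigma$, as in \cite{DG}, does not suffice for a general driver,
because the error can exceed the innovation $Z=W_t-\EE[W_t|\cF_s]$. Instead we
write
\[
W=\widetilde W+Zg,
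\]
with $g$ deterministic and $\widetilde W$ independent of $Z$, and we condition
on all of $\widetilde W$. The hypotheses on the covariance make $g$
\emph{monotone}, increasing from $0$ to $1$ on $[s,t]$. Hence the solution is a
smooth function of $Z\in\RR^d$ whose derivative is close to $\sigma$, however
small the variance of $Z$ may be. An ordinary integration by parts concludes.
The positivity behind the monotonicity of $g$ is due to Cass, Hairer, Litterer
and Tindel \cite{CHLT}, and we include a direct proof. Differentiating along a
few chosen directions of the noise is also a classical idea \cite{Bis,DLS}. What
is new here, as far as we know, is that these two observations replace the whole
Malliavin analysis.

Section~\ref{sec:main} assembles the three parts. The precise form of the
following statement is Theorem~\ref{thm:main}.

\begin{theorem*}[Catellier--Duboscq]
Let $\bW$ be the lift of a Gaussian process that satisfies
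Assumption~\ref{asm:W} with index of non-determinism $\alpha$. Let
$\sigma\in C_b^\infty$ be uniformly elliptic, and let $b\in\cC^\kappa$ with
$\kappa>0$ and $\kappa+\frac1\alpha>\frac32$. Then, almost surely,
\eqref{eq:rde} with $\bw=\bW$ has exactly one solution from every initial point,
and these solutions form a locally Lipschitz flow.
\end{theorem*}

\subsection{Notation and preliminaries}

Times belong to a fixed interval $[0,T]$. For $I=[s,t]$ we write
$y_I=y_{s,t}=y_t-y_s$, and $[y]_{\nu;I}$ is the $\nu$-H\"older seminorm of $y$
on $I$. The closed ball of radius $R$ in $\RR^d$ is $B_R$. The notation
$\lesssim$ hides a constant that never depends on the dyadic index $j$, on the
time variables or on the point $x$.

Let $b=\sum_{j\ge0}b_j$ be the Littlewood--Paley decomposition, with $b_0$ the
low-frequency block. \emph{Throughout, $\lambda$ stands for $2^j$.} For
$\kappa>0$, the space $\cC^\kappa=B^\kappa_{\infty,\infty}$ is defined by
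$\|b_j\|_\infty\lesssim\lambda^{-\kappa}$. It is the space of bounded
$\kappa$-H\"older functions if $\kappa$ is not an integer, and it contains that
space otherwise. By Bernstein's lemma and its proof \cite[Lemma~2.1]{BCD}, for
$k\ge0$, $m\ge1$ and, in the second assertion, $j\ge1$,
\begin{equation}\label{eq:bern}
\|D^kb_j\|_\infty\lesssim_k\lambda^{k-\kappa},
\qquad
b_j=\sum_{|\beta|=m}\partial^\beta f_\beta
\quad\text{with $f_\beta$ smooth and }
\|f_\beta\|_\infty\lesssim_m\lambda^{-m}.
\end{equation}
We also use two classical inequalities. The first holds on a ball or on
$\RR^d$, for $0\le k\le m$:
\begin{equation}\label{eq:interp}
\|f\|_{C^k}\lesssim\|f\|_\infty^{1-k/m}\|f\|_{C^m}^{k/m}.
\end{equation}
The second is Young's inequality \cite{You}. For Lipschitz paths $L$
(matrix-valued) and $y$, and for $\nu>\frac12$,
\begin{equation}\label{eq:young}
\Big|\int_s^t\dot L_r\,y_r\dd r-L_{s,t}\,y_s\Big|
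\lesssim_\nu[L]_{\nu;[s,t]}\,[y]_{\nu;[s,t]}\,|t-s|^{2\nu}.
\end{equation}

\section{The rough differential equation with drift}\label{sec:rde}

\subsection{Rough paths and the driftless flow}

Fix $p\in(2,4)$ and $\sigma\in C_b^\infty(\RR^d;\RR^{d\times d})$. By a rough
path we mean a geometric $p$-rough path $\bw$. Its first level is $w$, and its
homogeneous $p$-variation norm on $[s,t]$ is $\|\bw\|_{s,t}$. We call it
H\"older if $\|\bw\|_{s,t}\lesssim|t-s|^{1/p}$. Viewing the columns $\sigma_i$
of $\sigma$ as first order differential operators, set
\[
\cE_{s,t}(x)=\sum_{k=1}^{\lfloor p\rfloor}\ \sum_{i_1,\dots,i_k}
\bw^{i_1\cdots i_k}_{s,t}\,(\sigma_{i_1}\cdots\sigma_{i_k}\mathrm{id})(x).
\]
The term $k=1$ is $\sigma(x)w_{s,t}$, and the $k$-th term is
$O(\|\bw\|_{s,t}^k)$. Let $\varphi_{s,t}$ be the flow of
$\dd x=\sigma(x)\dd\bw$, and put $\varphi_t=\varphi_{0,t}$.

We use the following three facts from the book of Friz and Victoir \cite{FV}.
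They hold in all dimensions of the state and of the driver. In the first two,
$\|\bw\|_{0,T}\le M$, and the constants depend on $\bw$ only through $M$.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \emph{Flow} \cite[Theorem~10.26 and Section~11.2]{FV}. The maps
$\varphi_{s,t}$ are smooth diffeomorphisms, and $\varphi_{s,t}(x)$ is continuous
in $\bw$. For each $k\ge1$,
$\|D^k\varphi_t\|_\infty+\|D^k(\varphi_t^{-1})\|_\infty\lesssim_k1$.
\item\label{R2} \emph{Euler estimate} \cite[Corollary~10.15]{FV}. One has
$|\varphi_{s,t}(x)-x-\cE_{s,t}(x)|\lesssim\|\bw\|_{s,t}^{\lfloor p\rfloor+1}$.
\item\label{R3} \emph{Pairing and translation} \cite[Section~9.4]{FV}. Let $h$
be a continuous path of bounded variation. The operations $w\mapsto(w,h)$ and,
for $\RR^d$-valued $h$, $w\mapsto w+h$ extend to rough paths. The results
$(\bw,h)$ and $T_h\bw$ have norm
$\lesssim\|\bw\|_{s,t}+\int_s^t|\dd h|$ on each $[s,t]$, and
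$T_hT_{-h}\bw=\bw$. Both operations are jointly continuous, when $\bw$ converges
in $p$-variation and $h$ converges uniformly with bounded total variation.
\end{enumerate}

\subsection{The flow transform}

In the rest of this section $\bw$ is a H\"older rough path and $b\in\cC^\kappa$
with $\kappa>0$. As in \cite{CD}, solutions are understood in Davie's sense.

\begin{definition}\label{def:sol}
A continuous path $x$ on a compact interval $J\subset[0,T]$ solves
\eqref{eq:rde} if, for some $a>1$ and all $s<t$ in $J$,
\[
x_{s,t}=b(x_s)(t-s)+\cE_{s,t}(x_s)+O(|t-s|^a).
\]
\end{definition}

Pull back the drift and its blocks by the driftless flow, and define the
averaged field of each block:
\[
V_t=(D\varphi_t)^{-1}\,b\circ\varphi_t,\qquad
V^j_t=(D\varphi_t)^{-1}\,b_j\circ\varphi_t,\qquad
\cT^j_{s,t}(x)=\int_s^tV^j_r(x)\dd r.
\]
By \ref{R1}, \eqref{eq:bern} and the chain rule, for every $k\ge0$,
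\begin{equation}\label{eq:Vj}
\|D^kV^j_t\|_\infty\lesssim_{k,M}\lambda^{k-\kappa}
\qquad\text{if }\|\bw\|_{0,T}\le M.
\end{equation}
In particular $V=\sum_jV^j$, with uniform convergence. By \ref{R2} we have
$\|\varphi_t-\varphi_s\|_\infty\lesssim|t-s|^{1/p}$, so \ref{R1} and
\eqref{eq:interp} give
\begin{equation}\label{eq:time}
\|D^k\varphi_t-D^k\varphi_s\|_\infty\lesssim_k|t-s|^{1/(2p)}.
\end{equation}
Thus $V$ is bounded and H\"older continuous in $(t,x)$, and all spatial
derivatives of $V^j$ are jointly continuous. The next lemma is the flow
transform of \cite{RS,CD}.

\begin{lemma}\label{lem:transform}
A continuous path $x$ solves \eqref{eq:rde} if and only if
$z_t=\varphi_t^{-1}(x_t)$ solves $\dot z_t=V_t(z_t)$.
\end{lemma}

\begin{proof}
We have $\varphi_{s,t}(x_s)=\varphi_t(z_s)$. By \ref{R2}, $x$ is therefore a
solution if and only if
\[
\cR_{s,t}:=\varphi_t(z_t)-\varphi_t(z_s)-b(x_s)(t-s)=O(|t-s|^a)
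\quad\text{for some }a>1.
\]
This condition forces $z$ to be Lipschitz, by \ref{R1}, and so does the ordinary
differential equation. We may thus assume that $z$ is Lipschitz. Since
$b(x_s)=D\varphi_s(z_s)V_s(z_s)$, Taylor's formula and \eqref{eq:time} give
\[
\cR_{s,t}=D\varphi_s(z_s)\big(z_{s,t}-V_s(z_s)(t-s)\big)
+O\big(|t-s|^{1+1/(2p)}\big).
\]
Hence $x$ is a solution if and only if $z_{s,t}=V_s(z_s)(t-s)+O(|t-s|^a)$ for
some $a>1$. As $r\mapsto V_r(z_r)$ is H\"older continuous, this is equivalent to
$z_{s,t}=\int_s^tV_r(z_r)\dd r$.
\end{proof}

\subsection{A criterion on the averaged field}

\begin{theorem}\label{thm:criterion}
Suppose that there is $\eps\in(0,1)$ such that, for every $R>0$,
\begin{equation}\label{eq:key}
|\cT^j_{s,t}(x)|\lesssim_R\lambda^{-2-2\eps}
\qquad\text{for all }j\ge0,\ x\in B_R,\ 0\le t-s\le\lambda^{-1}.
\end{equation}
Then, on any compact interval $J\subset[0,T]$, equation \eqref{eq:rde} has
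exactly one solution with a prescribed value at a given time $s\in J$.

Moreover, for every $R$ there is a constant $K$ with the following property. If
$x$ and $\tilde x$ are solutions on $J$ with drifts $b$ and
$\tilde b\in\cC^\kappa$, and $|x_s|,|\tilde x_s|,\|\tilde b\|_\infty\le R$, then
\begin{equation}\label{eq:stab}
\sup_{t\in J}|x_t-\tilde x_t|
\le K\big(|x_s-\tilde x_s|+\|b-\tilde b\|_\infty\big).
\end{equation}
\end{theorem}

We first estimate $DV^j$ along an arbitrary Lipschitz path.

\begin{lemma}\label{lem:along}
Assume \eqref{eq:key} and let $\nu=\frac12+\frac\eps8$. For every Lipschitz path
$\gamma$ with $|\gamma|,|\dot\gamma|\le R$,
\[
\Big|\int_s^tDV^j_r(\gamma_r)\dd r\Big|
\lesssim_R\lambda^{-\eps/8}|t-s|^\nu.
\]
\end{lemma}

\begin{proof}
Suppose first that $t-s\le\lambda^{-1}$. By \eqref{eq:Vj},
$\|\cT^j_{s,t}\|_{C^m}\lesssim_m\lambda^m$. Interpolating with \eqref{eq:key},
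for some $m\ge8/\eps$, we get
\[
\|\cT^j_{s,t}\|_{C^k(B_R)}\lesssim\lambda^{k-(2+2\eps)(1-k/m)}
\le\lambda^{k-2-\eps},\qquad k=1,2.
\]
Differentiating $r\mapsto D\cT^j_{s,r}(\gamma_r)$ then gives
\begin{equation}\label{eq:window}
\int_s^tDV^j_r(\gamma_r)\dd r
=D\cT^j_{s,t}(\gamma_t)-\int_s^tD^2\cT^j_{s,r}(\gamma_r)\,\dot\gamma_r\dd r
=O(\lambda^{-1-\eps}).
\end{equation}
The same integral is $O(\lambda|t-s|)$ by \eqref{eq:Vj}. It is therefore
$O(\lambda^{\nu-(1+\eps)(1-\nu)}|t-s|^\nu)$, and the exponent of $\lambda$ here
is at most $-\eps/8$.

If $t-s>\lambda^{-1}$, cut $[s,t]$ into at most $2\lambda(t-s)$ intervals of
length at most $\lambda^{-1}$. Then \eqref{eq:window} bounds the integral by
$O(\lambda^{-\eps}|t-s|)$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Existence follows from Lemma~\ref{lem:transform} and Peano's theorem. Uniqueness
follows from \eqref{eq:stab} with $\tilde b=b$, so it remains to prove
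\eqref{eq:stab}.

Let $z,\tilde z$ be the transforms of $x,\tilde x$, and let $y=z-\tilde z$. The
paths $z,\tilde z$ and their time derivatives are bounded by a constant that
depends on $x,\tilde x,\tilde b$ only through $R$. We have
\[
\dot y_t=\sum_{j\ge0}\dot L^j_t\,y_t+e_t,\qquad
L^j_t=\int_0^1\int_s^tDV^j_r(\tilde z_r+\tau y_r)\dd r\dd\tau,
\]
where $e_t=D\varphi_t(\tilde z_t)^{-1}(b-\tilde b)(\tilde x_t)$, so that
$\|e\|_\infty\lesssim\|b-\tilde b\|_\infty$. Lemma~\ref{lem:along} gives
$\sum_j[L^j]_{\nu;J}\lesssim1$. Apply \eqref{eq:young} to each $L^j$ and sum.
For every interval $I\subset J$ we obtain
\[
[y]_{\nu;I}\le C\Big(\sup_I|y|+|I|^\nu[y]_{\nu;I}+\|e\|_\infty\Big).
\]
The left side is finite because $y$ is Lipschitz. If $C|I|^\nu\le\frac14$, it
follows that $|I|^\nu[y]_{\nu;I}\le\frac12(\sup_I|y|+\|e\|_\infty)$, and hence
\[
\sup_I|y|\le2\min_I|y|+\|e\|_\infty.
\]
Cover $J$ by a bounded number of such intervals and iterate, starting from $s$.
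This gives $\sup_J|y|\lesssim|y_s|+\|e\|_\infty$. Since $\varphi_t$ and
$\varphi_s^{-1}$ are uniformly Lipschitz, \eqref{eq:stab} follows.
\end{proof}

\section{A martingale estimate for the averaged field}\label{sec:mart}

Let now $\bW$ be a random H\"older rough path on a filtered probability space
$(\Omega,\cF,(\cF_t),\PP)$. We take $\bw=\bW$ in the definitions above, and set
\[
\Omega_M=\{\|\bW\|_{0,T}\le M\}.
\]
On this event \eqref{eq:Vj} holds with deterministic constants. The following
assumption, which involves a parameter $\theta>0$, says that $V^j_t(x)$ is a
bounded martingale increment up to a negligible error.

\begin{assumption}\label{asm:mart}
Write $\delta=\lambda^{-2\theta}$. For all $M,q,n\ge2$ there is a constant $C$
with the following property. For every $j\ge1$, $x\in\RR^d$ and
$t\in[\delta,T]$, there is an $\cF_t$-measurable random vector $\xi$ such that
\[
\EE[\xi|\cF_{t-\delta}]=0,\qquad |\xi|\le C\lambda^{-\kappa},\qquad
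\big\|\ind_{\Omega_M}(V^j_t(x)-\xi)\big\|_{L^q(\Omega)}\le C\lambda^{-n}.
\]
\end{assumption}

\begin{theorem}\label{thm:mart}
If Assumption~\ref{asm:mart} holds and $\kappa+\theta>\frac32$, then there is
$\eps\in(0,\frac12)$ such that, almost surely, \eqref{eq:key} holds for every
$R$.
\end{theorem}

\begin{proof}
Choose $\eps\in(0,\frac12)$ with $2+3\eps\le\kappa+\theta+\frac12$. If
$\theta\le\frac12$, then \eqref{eq:key} already follows from the bound
$|\cT^j_{s,t}|\lesssim\lambda^{-1-\kappa}$ given by \eqref{eq:Vj}. So let
$\theta>\frac12$, and put $N=(\lambda\delta)^{-1}=\lambda^{2\theta-1}\ge1$. Fix
integers $M$ and $R$.

For $j\ge1$ and $0\le t-s\le\lambda^{-1}$, write
\[
\cT^j_{s,t}(x)=\int_s^{s+\delta}S_r\dd r,\qquad
S_r=\sum_{k\ge0,\ r+k\delta\le t}V^j_{r+k\delta}(x).
\]
Fix $r$. On $\Omega_M$ the term $k=0$ is $O(\lambda^{-\kappa})$. Replace each of
the other terms, of which there are at most $N$, by the vector $\xi_k$ given by
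Assumption~\ref{asm:mart}. The $\xi_k$ are martingale differences for
$(\cF_{r+k\delta})_k$. By Burkholder's inequality, with $n$ chosen large,
\[
\|\ind_{\Omega_M}S_r\|_{L^q}
\lesssim\lambda^{-\kappa}+\lambda^{-\kappa}\sqrt N+N\lambda^{-n}
\lesssim\lambda^{-\kappa}\sqrt N.
\]
Integrating in $r$, we find that for every $q\ge2$
\begin{equation}\label{eq:moment}
\|\ind_{\Omega_M}\cT^j_{s,t}(x)\|_{L^q}
\lesssim\lambda^{-\kappa}\delta\sqrt N
=\lambda^{-\kappa-\theta-\frac12}\le\lambda^{-2-3\eps}.
\end{equation}
By Markov's inequality,
$\PP(\Omega_M\cap\{|\cT^j_{s,t}(x)|>\lambda^{-2-2\eps}\})\lesssim
\lambda^{-\eps q}$.

Let $(s,t,x)$ range over the grid $\lambda^{-3}\mathbb Z^{d+2}$, with
$0\le t-s\le\lambda^{-1}$ and $x\in B_{R+\sqrt d}$. There are
$O(\lambda^{3(d+2)})$ such points. Take $q>3(d+2)/\eps$ and apply the
Borel--Cantelli lemma. Almost surely on $\Omega_M$, for all large $j$, we have
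$|\cT^j_{s,t}(x)|\le\lambda^{-2-2\eps}$ at all these points. By \eqref{eq:Vj},
moving $(s,t,x)$ to a neighbouring grid point changes $\cT^j_{s,t}(x)$ by
$O(\lambda^{-3})$. This proves \eqref{eq:key} for large $j$, and \eqref{eq:Vj}
covers the finitely many other values. Finally, let $M$ and $R$ run over the
integers.
\end{proof}

\section{Gaussian rough paths and integration by parts in
\texorpdfstring{$\RR^d$}{Rd}}\label{sec:gauss}

\subsection{Gaussian rough paths}

Let $W=(W^1,\dots,W^d)$ be a continuous centred Gaussian process with i.i.d.\
components and $W_0=0$. Let $(\cF_t)$ be its completed natural filtration.

\begin{assumption}\label{asm:W}
There are $\rho\in[1,2)$ and $\alpha,c,C>0$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{A1} For all $s<t$ and all partitions $\pi,\pi'$ of $[s,t]$,
\[
\sum_{I\in\pi,\,J\in\pi'}\big|\EE[W^1_IW^1_J]\big|^\rho\le C(t-s).
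\]
\item\label{A2} For intervals $I$ and $J$, one has $\EE[W^1_IW^1_J]\le0$ if
their interiors are disjoint, and $\EE[W^1_IW^1_J]\ge0$ if $I\subset J$.
\item\label{A3} For all $s<t$, one has
$\var(W^1_{s,t}|\cF_s)\ge c(t-s)^\alpha$.
\end{enumerate}
\end{assumption}

These conditions follow from the three assumptions of \cite[Section~5.1]{CD}.
Condition \ref{A2} is the same as there. Condition \ref{A1} is weaker than the
mixed $(1,\rho)$-variation bound assumed there. Condition \ref{A3} is weaker
than the non-determinism assumed there, which also conditions on the increments
after time $t$.

Fix $p\in(2\rho,4)$. Under \ref{A1}, the process $W$ has a canonical lift $\bW$
(\cite[Theorem~15.33]{FV}, together with \cite{FVnote}). On each interval
$[0,t]$ it is the limit in probability, in $p$-variation, of the lifts of the
piecewise linear interpolations of $W$. Its $\frac1p$-H\"older norm has moments
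of all orders. In particular,
\begin{equation}\label{eq:lift}
\EE\big[\|\bW\|_{s,t}^m\big]\lesssim_m|t-s|^{m/p},\qquad m\ge1.
\end{equation}

\subsection{A monotone direction}

The monotonicity in the next lemma is a case of the non-negative conditional
covariance property of \cite[Condition~3]{CHLT}, which is derived there from
sign conditions of the type \ref{A2}.

\begin{lemma}\label{lem:monotone}
Let $s<t$, $Z=W_t-\EE[W_t|\cF_s]$ and $v^2=\var(W^1_t|\cF_s)$, so that
$Z\sim\mathcal N(0,v^2\,\mathrm{Id})$. There is a deterministic continuous
non-decreasing function $g:[0,t]\to[0,1]$, with $g=0$ on $[0,s]$ and $g_t=1$,
such that the process $\widetilde W=(W_r-Zg_r)_{r\le t}$ is independent of $Z$.
\end{lemma}

\begin{proof}
Set $g_r=v^{-2}\EE[Z^1W^1_r]$. This function is continuous, vanishes on $[0,s]$
and equals $1$ at $t$. The processes $\widetilde W$ and $Z$ are jointly Gaussian
and uncorrelated, hence independent. Only monotonicity remains to be proved. We
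work with the first component and drop its index.

Take a partition $\pi$ of $[0,s]$. Let $P=\sum_{I\in\pi}c_IW_I$ be the
orthogonal projection of $W_t$ on the span of the increments $W_I$. Write
$P=P_+-P_-$, where $P_\pm=\sum_{I\in\pi}\max(\pm c_I,0)\,W_I$. By orthogonality,
\[
0=\EE[(W_t-P)P_-]=\EE[W_{0,t}P_-]+\big(-\EE[P_+P_-]\big)+\EE[P_-^2].
\]
The sums $P_+$ and $P_-$ involve different intervals, so all three terms on the
right are non-negative by \ref{A2}. Hence $P_-=0$. For an interval
$J\subset[s,t]$, a second use of \ref{A2} gives
\[
\EE[(W_t-P)W_J]=\EE[W_{0,t}W_J]-\EE[P_+W_J]\ge0.
\]
Along the dyadic partitions of $[0,s]$, $W_t-P$ converges to $Z$ in $L^2$.
Therefore $g_J\ge0$.
\end{proof}

\subsection{Perturbing the driftless flow}

From now on $\sigma$ is uniformly elliptic: for some $\varsigma>0$,
\begin{equation}\label{eq:ell}
|\sigma(y)e|^2\ge\varsigma|e|^2,\qquad y,e\in\RR^d.
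\end{equation}
The next lemma is deterministic. It uses $g$ only through its total variation,
which equals $1$ by monotonicity. This is why the constants are uniform.

\begin{lemma}\label{lem:perturb}
For every $M$ there is $\eta\in(0,1]$ with the following property. Let $s<t$,
let $g$ be as in Lemma~\ref{lem:monotone}, and let $x\in\RR^d$. Let $\bw$ be a
rough path on $[0,t]$ with $\|\bw\|_{0,s}\le M$ and $\|\bw\|_{s,t}\le\eta$. For
$u\in\RR^d$, denote by $\varphi^u$ the driftless flow driven by $T_{ug}\bw$, and
set
\[
\Phi(u)=\varphi^u_t(x),\qquad A(u)=\big(D_x\varphi^u_t(x)\big)^{-1}.
\]
Then $\Phi$ and $A$ are smooth on $B_\eta$, and $D\Phi$ is invertible there. The
$C^k(B_\eta)$ norms of $A$ and $(D\Phi)^{-1}$ are bounded by constants that
depend only on $k,M,p,\sigma$.
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $\eta\le1$. Choose
$\psi\in C_b^\infty(\RR^d;\RR^d)$ with $\psi(u)=u$ on $B_2$. For $u\in B_2$, the
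map $(x,u)\mapsto\varphi_t^u(x)$ is the first component of the flow of
\[
\dd X=\sigma(X)\dd\bw+\sigma(X)\psi(U)\dd g,\qquad\dd U=0,
\]
driven by $(\bw,g)$. Indeed, this is clear for smooth $w$, and it extends by the
continuity in \ref{R1} and \ref{R3}. The vector fields of this system belong to
$C_b^\infty$, and by \ref{R3} its driver has norm $\lesssim M+2$. By \ref{R1},
all derivatives of $\varphi^u_t(x)$ in $(x,u)$ of positive order are bounded for
$u\in B_1$. Applied to $T_{ug}\bw$, \ref{R1} also shows that $A$ is bounded.
Hence all derivatives of $A$ are bounded too.

It remains to bound $(D\Phi)^{-1}$. The point $y=\varphi^u_s(x)$ does not depend
on $u$. For $u\in B_\eta$, the rough path $T_{ug}\bw$ has norm $O(\eta)$ on
$[s,t]$, and its increment there is $w_{s,t}+u$. By \ref{R2},
\[
\Phi(u)=y+\sigma(y)(w_{s,t}+u)+O(\eta^2).
\]
For a unit vector $e$, this gives
$\Phi(\eta e)-\Phi(0)=\eta\,\sigma(y)e+O(\eta^2)$. Since $D^2\Phi$ is bounded,
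comparison with Taylor's formula shows that $D\Phi=\sigma(y)+O(\eta)$ on
$B_\eta$. For small $\eta$, \eqref{eq:ell} yields
$|(D\Phi)^{-1}|\le2/\sqrt\varsigma$. The derivatives of $(D\Phi)^{-1}$ are then
bounded as well.
\end{proof}

\subsection{Conditional integration by parts}

\begin{proposition}\label{prop:ibp}
Under Assumption~\ref{asm:W} and \eqref{eq:ell}, Assumption~\ref{asm:mart} holds
for every $\theta\in(0,\frac1\alpha)$.
\end{proposition}

\begin{proof}
Fix $M,j,x,t$ and put $s=t-\delta$. Take $Z,v,g,\widetilde W$ from
Lemma~\ref{lem:monotone} and $\eta$ from Lemma~\ref{lem:perturb}. Let $\cG$ be
the completed $\sigma$-field generated by $\widetilde W$. Then
$\cF_s\subset\cG\subset\cF_t$, and $Z$ is independent of $\cG$.

On $[0,t]$ define $\widetilde\bW=T_{-Zg}\bW$. By \ref{R3}, it is the limit in
probability of the lifts of the piecewise linear interpolations of
$\widetilde W$, so it is $\cG$-measurable. Let $\Phi$ and $A$ be the maps of
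Lemma~\ref{lem:perturb} for $\bw=\widetilde\bW$. Since
$\bW=T_{Zg}\widetilde\bW$, we have
\[
V^j_t(x)=A(Z)\,b_j(\Phi(Z)).
\]
Choose a smooth function $\chi$ with values in $[0,1]$, supported in the
interior of $B_\eta$ and equal to $1$ on $B_{\eta/2}$. Set
\[
G=\big\{\|\widetilde\bW\|_{0,s}\le M,\ \|\widetilde\bW\|_{s,t}\le\eta\big\}
\in\cG,\qquad
F=\ind_G\,\chi(Z)\,V^j_t(x),\qquad
\xi=F-\EE[F|\cF_s].
\]
Then $\xi$ is $\cF_t$-measurable and $\EE[\xi|\cF_s]=0$. By
Lemma~\ref{lem:perturb}, $|\xi|\lesssim\lambda^{-\kappa}$. It remains to show
that $\ind_{\Omega_M}(V^j_t(x)-F)$ and $\EE[F|\cF_s]$ are $O(\lambda^{-n})$ in
$L^q$, for all $n$ and $q$.

\smallskip
\emph{The cut-off.} The rough paths $\widetilde\bW$ and $\bW$ agree on $[0,s]$.
So on $\Omega_M$ the difference $V^j_t(x)-F$ is bounded, and it vanishes unless
$\|\widetilde\bW\|_{s,t}+|Z|>\eta/2$. Now
$\|\widetilde\bW\|_{s,t}\lesssim\|\bW\|_{s,t}+|Z|$ by \ref{R3}, and
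$\|Z\|_{L^m}\le2\|W_{s,t}\|_{L^m}$. By \eqref{eq:lift} and Markov's inequality,
the exceptional event has probability $O(\delta^{m/p})$ for every $m$. As
$\delta=\lambda^{-2\theta}$, this gives the first bound.

\smallskip
\emph{The conditional expectation.} Let $\Gamma_v$ be the density of $Z$. By
independence,
\[
\EE[F|\cG]=\ind_G\int_{\RR^d}a(u)\,b_j(\Phi(u))\dd u,
\qquad a=\chi\,\Gamma_vA.
\]
Work on $G$. For smooth $f$, the chain rule gives
$(\partial_if)\circ\Phi=\sum_k[(D\Phi)^{-1}]_{ki}\,\partial_k(f\circ\Phi)$ on
$B_\eta$. Since $a$ has compact support inside this ball,
\[
\int a\,(\partial_if)\circ\Phi\dd u=\int(\cL_ia)\,f\circ\Phi\dd u,
\qquad
\cL_ia=-\sum_k\partial_k\big([(D\Phi)^{-1}]_{ki}\,a\big).
\]
Write $b_j=\sum_{|\beta|=m}\partial^\beta f_\beta$ as in \eqref{eq:bern}, and
use this identity $m$ times. By Lemma~\ref{lem:perturb}, the derivatives of
$\chi A$ and of the coefficients of $\cL_i$ have deterministic bounds. Also
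$\|D^k\Gamma_v\|_{L^1}\lesssim v^{-k}$ and $v\lesssim1$. Therefore
\[
\big|\EE[F|\cG]\big|
\lesssim\lambda^{-m}\sum_{k\le m}\|D^k\Gamma_v\|_{L^1}
\lesssim(\lambda v)^{-m}\lesssim\lambda^{-m(1-\alpha\theta)},
\]
where the last step uses $v^2\ge c\,\delta^\alpha$ from \ref{A3}. Since
$\cF_s\subset\cG$, the same bound holds for $\EE[F|\cF_s]$. As $\alpha\theta<1$
and $m$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The following theorem and its corollary contain
\cite[Theorem~6.1 and Corollary~6.3]{CD}.

\begin{theorem}\label{thm:main}
Let $W$ satisfy Assumption~\ref{asm:W}, let $p\in(2\rho,4)$, and let $\bW$ be
the canonical lift of $W$. Let $\sigma\in C_b^\infty(\RR^d;\RR^{d\times d})$
satisfy \eqref{eq:ell}, and let $b\in\cC^\kappa$ with
\[
\kappa>0\qquad\text{and}\qquad\kappa+\frac1\alpha>\frac32.
\]
Then there is an event of probability one on which the following hold for
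\eqref{eq:rde} with $\bw=\bW$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $s\in[0,T]$ and $x\in\RR^d$ there is a solution
$t\mapsto X_{s,t}(x)$ on $[0,T]$ with value $x$ at time $s$. It is the only such
solution on any interval containing $s$.
\item The maps $X_{s,t}$ form a flow of homeomorphisms of $\RR^d$. They are
locally Lipschitz, uniformly in $s$ and $t$.
\item The stability estimate \eqref{eq:stab} holds for every $R$, with a finite
random constant $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\theta\in(0,\frac1\alpha)$ with $\kappa+\theta>\frac32$. By
Proposition~\ref{prop:ibp} and Theorem~\ref{thm:mart}, the bound \eqref{eq:key}
holds almost surely for every $R$. Theorem~\ref{thm:criterion} then gives (a)
and (c). Uniqueness implies $X_{r,t}\circ X_{s,r}=X_{s,t}$ for all $r,s,t$, and
in particular $X_{s,t}^{-1}=X_{t,s}$. The Lipschitz bound in (b) is
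\eqref{eq:stab} with $\tilde b=b$.
\end{proof}

\begin{corollary}
Let $W$ be a $d$-dimensional fractional Brownian motion with Hurst parameter
$H\in(\frac14,\frac12]$, and let $\sigma$ be as above. Then the conclusions of
Theorem~\ref{thm:main} hold for every $b\in\cC^\kappa$ with
$\kappa>\max(0,\frac32-\frac1{2H})$.
\end{corollary}

\begin{proof}
Condition \ref{A1} holds with $\rho=\frac1{2H}$; see \cite[Section~15.2]{FV}.
Condition \ref{A2} holds because $r\mapsto r^{2H}$ is concave and increasing. In
the Mandelbrot--van Ness representation, $W^1_t$ contains a constant multiple of
$\int_s^t(t-r)^{H-1/2}\dd B_r$, where $B$ is a Brownian motion. This term is
independent of the rest of $W^1_t$ and of $\cF_s$, which gives \ref{A3} with
$\alpha=2H$.
\end{proof}

\begin{remark}
The condition on $\kappa$ is exactly that of \cite{CD}, and we do not improve
it. It is the requirement that the exponent $\kappa+\theta+\frac12$ in
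\eqref{eq:moment} exceed $2$. Time intervals of length $\lambda^{-1}$ appear
because Lemma~\ref{lem:along} treats all Lipschitz paths at once. The better
range of \cite{DG} for fractional Brownian motion comes from estimates along
adapted solutions.
\end{remark}

\end{document}
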